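# Rigidity from memory: a provably near-linear solver for frustrated-loop Ising benchmarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that digital memcomputing machines solve three-dimensional frustrated-loop Ising instances of $N$ spins in about $N^{1.5}$ operations, while annealers appear to scale exponentially. Both statements rest on fits. Here we prove a separation between memory dynamics and annealing, and lower the exponent to its optimal value of one. We construct a deterministic system of voltages and volatile memory variables that identifies the rigid bonds of an instance in polylogarithmic time. A local readout then gives an exact ground state, with high probability, in $N(\ln N)^{O(1)}$ operations overall. This holds whenever the loop density $\alpha$ exceeds a constant times $\ln l_0/l_0$, where $l_0$ is the minimum loop length. At every density, the same system finds the exact ground-state energy in $N^2(\ln N)^{O(1)}$ operations, while simulated annealing and parallel tempering require superpolynomial time.

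## I. Introduction

Rugged energy landscapes are hard to search, and it is also hard to tell whether a solver searches them well. Benchmarks cover a limited range of sizes, whereas the asymptotic cost may be set by regions too rare to appear in any tested sample. A standard test case is the Ising spin glass,

$$H=-\sum_{\langle ij\rangle}J_{ij}s_is_j,\qquad s_i=\pm1, \tag{1}$$

whose ground-state problem is NP-hard in three dimensions [1].

Frustrated-loop instances of (1) were designed to test quantum annealers [2]. Sheldon, Traversa and Di Ventra [3] studied them on the cubic lattice, with density $\alpha=0.3$ and loops of length at least 6. They fitted a cost of $N^{1.5}$ for a digital memcomputing machine (DMM), and stretched exponentials for simulated annealing (SA) and parallel tempering (PT). They traced the advantage to a rigidity produced by memory. Power-law fits have since been reported for memory dynamics on other planted lattice glasses [4] and on fully connected ones [5].

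Rigorous results are scarcer. Planar frustrated-loop instances can be solved by matching [6], but in three dimensions the general bound, from transfer matrices, is $\exp[O(N^{2/3})]$. We know of no earlier polynomial bound for the three-dimensional ensemble at densities where the loops percolate.

Our solver combines the cycle relaxation of Barahona and Mahjoub [7] with the saddle-point dynamics of Refs. [8,9]. Restricting exact search to the fractional part of a relaxation is an idea from inference in graphical models [10], where relaxations are also known to be exact on suitably stable blocks [11]. What we add is a proof that the dynamics fixes every rigid bond of a frustrated-loop instance, and fixes no bond wrongly, in polylogarithmic time.

Our ground-state theorem covers $\alpha=0.3$ with a sufficiently long loop cutoff, and cutoff 6 at sufficiently high density. It does not reach the pair $(0.3,6)$ simulated in Ref. [3]. For that pair we prove the separation only for the ground-state energy. All bounds are asymptotic, and we report no simulations.

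Section II describes the dynamics and Sec. III states the results. Section IV builds the model, Sec. V proves its rigidity, and Sec. VI concludes. Supporting proofs are in the Supplemental Material.

## II. Dynamical Systems with Memory

In a DMM, voltages encode a candidate solution and memory variables reweight the constraints that it violates. We use this structure with an affine cost $H(z)$ and affine constraints $g_\nu(z)\le0$. Each voltage in $z$ lies in $[-1,1]$, and constraint $\nu$ has a memory $x_\nu\in[0,X_\nu]$. With $\mathcal L=H+\sum_\nu x_\nu g_\nu$, the equations of motion are

$$\dot z=-\nabla_z\mathcal L-\zeta z,\qquad \dot x_\nu=g_\nu(z)-\zeta x_\nu . \tag{2}$$

All variables start at zero, and a velocity component is set to zero when it points out of the allowed interval. This is a Lagrange programming network [9] with bounded memories and a leak $\zeta>0$.

Write $w=(z,x)$, and let $-G(w)$ be the right-hand side of (2). The coupling between $z$ and $x$ is antisymmetric, so

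$$\langle G(w)-G(w'),w-w'\rangle=\zeta|w-w'|^2 .$$

The function $\mathcal L_\zeta=\mathcal L+\frac\zeta2(|z|^2-|x|^2)$ is strongly convex in $z$ and strongly concave in $x$. It has a unique saddle point $w^*$, which satisfies $\langle G(w^*),w-w^*\rangle\ge0$ for all allowed $w$. Hence

$$\langle G(w),w-w^*\rangle\ge\zeta|w-w^*|^2 . \tag{3}$$

Clamping removes no velocity component directed toward $w^*$. Therefore $|w(t)-w^*|\le|w^*|\exp(-\zeta t)$.

## III. Frustrated-Loop Instances and Scaling Results

The lattice is the periodic cubic lattice with $N=L^3$ sites, and distances are measured in the maximum norm. An instance is built from a hidden state $\sigma$ and a list of simple cycles, called loops. Loop $k$ has length $l_k$ and one marked bond $e_k$. Its other bonds form a path $P_k$. The solver is given only the couplings

$$J_{ij}=\sigma_i\sigma_j\sum_k\big(\mathbf 1[ij\in P_k]-\mathbf 1[ij=e_k]\big). \tag{4}$$

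The state $\sigma$ minimizes every loop, so the ground-state energy is $E_0=-\sum_k(l_k-2)$. An instance has *range* $r\ge6$ if no loop is longer than $r$ and no site lies on more than $r$ loops.

The random ensemble has $M=\lceil\alpha N\rceil$ independent loops. To draw one, run a random walk from a uniform site until it first revisits a site, and discard the tail. Start again if the cycle is shorter than $l_0\ge6$. Otherwise mark a uniform bond. The walk may be simple or non-backtracking. "With high probability" refers to $L\to\infty$ at fixed $\alpha$ and $l_0$. The range is then $\lceil\ln^2N\rceil$ with high probability (Sec. VII D).

**Theorem 1.** *There are absolute constants $A$ and $B$ such that, if $\alpha\ge A\ln l_0/l_0$, the solver of Secs. IV and V returns an exact ground state with high probability. The dynamics runs for time at most $(\ln N)^B$. Its numerical integration and the readout together use at most $N(\ln N)^B$ operations.*

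Writing down a state takes $N$ operations, so the power of $N$ is optimal. The next two theorems hold at every density.

**Theorem 2.** *For every instance of range $r$, integrating the model of Sec. IV yields $E_0$ in $N^2(r\ln N)^{O(1)}$ operations, with a certificate that no state has lower energy.*

By an *annealer* we mean an algorithm that applies single-spin Metropolis updates to replicas initialized uniformly at random. It may work in either of two modes:

(a) It chooses a replica and an inverse temperature $\beta\ge0$, and then updates a uniformly random site.

(b) It chooses a replica and $\beta\ge\beta_{\min}$, for a fixed $\beta_{\min}>0$, and then performs a lexicographic sweep.

The choices may depend on the instance and on the whole history. This includes SA with restarts. It also includes PT, whose exchanges only reassign temperatures.

**Theorem 3.** *For all $\alpha>0$ and $l_0\ge6$ there is $\kappa>0$ such that, with high probability, the instance has the following property. Every annealer using at most $T$ replicas and $T$ updates visits a ground state with probability at most $T\exp(-\kappa\ln^2N/\ln\ln N)$.*

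Some assumption on the instances is needed to pass from the energy to a state.

**Proposition 4.** *Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds a ground state of every three-dimensional frustrated-loop instance, even when the range is bounded by a suitable constant.*

## IV. A Convex Memory Model

In the simplified model of Ref. [3], a voltage stands for a spin. Here a voltage stands for a product of two spins, which makes both the energy and the consistency conditions linear.

Each bond carries a voltage $c_e$, and $H=-\sum_eJ_ec_e$. For each site $a$, let $Q_a$ be the cube of sites within distance $r$ of $a$. *Layer* $a$ has a voltage $v_{ij}$ for every pair of distinct sites in $Q_a$. If $ij$ is a bond, this voltage is $c_{ij}$ itself. Otherwise it is private to the layer. There are two kinds of constraint.

1. For each triple in each layer, and each $\eta\in\{\pm1\}^3$ with $\eta_1\eta_2\eta_3=1$, there is a *triangle constraint* with memory bound $X=r+1$,
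$$g=-1-\eta_1v_{ij}-\eta_2v_{jk}-\eta_3v_{ik}.$$
2. For each bond there are two *wall constraints* $g=\pm c_e-1+\theta$, with memory bound $\theta\in[0,\frac12]$.

Spin products $v_{ij}=s_is_j$ obey all triangle constraints. The walls push weakly against saturation, and will keep undetermined bonds away from the wrong extreme.

A gauge transformation only changes signs of voltages and permutes constraints, so we set $\sigma\equiv1$ in the analysis. We write $x\lesssim y$ for $x\le r^Cy$ with an absolute constant $C$. Each layer has $\lesssim1$ variables, and each voltage enters $\lesssim1$ constraints.

Let $D_a(c)$ be the minimum, over the private voltages of layer $a$, of its total triangle violation $\sum_\nu(g_\nu)_+$. Without the leak, maximizing $\mathcal L$ over memories and minimizing over private voltages gives

$$F(c)=H(c)+X\sum_aD_a(c)+W(c),\qquad W=\theta\sum_e(|c_e|-1+\theta)_+ .$$

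Put $d_{ij}=1-v_{ij}$ and

$$\gamma_k(c)=\sum_{e\in P_k}d_e-d_{e_k},$$

so that $H=E_0+\sum_k\gamma_k$. Suppose $P_k=(i_0,\dots,i_m)$ lies in $Q_a$. For $1\le t<m$, the expression $d_{i_0i_{t+1}}-d_{i_0i_t}-d_{i_ti_{t+1}}$ is a triangle constraint. These distinct constraints sum to $-\gamma_k$, so

$$\gamma_k\ge-D_a . \tag{5}$$

Assign each loop to one of its sites $a(k)$, and define the local excess

$$f_a=XD_a+\sum_{k:\,a(k)=a}\gamma_k .$$

It is convex, depends only on the bonds of $Q_a$, and vanishes if $c=1$ there. At most $r$ loops are assigned to $a$, so (5) gives

$$f_a\ge D_a\ge0,\qquad f_{a(k)}\ge\gamma_k,\qquad F=E_0+\sum_af_a+W. \tag{6}$$

*Proof of Theorem 2.* Take $\theta=0$, and let $\Phi(x)=\min_z\mathcal L(z,x)$. This is the minimum of an affine function over a cube, so it can be evaluated directly. Inserting spin products shows that $\Phi(x)$ is a lower bound on the energy of every state.

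Let $Z\lesssim N$ be the largest allowed value of $|w|^2$, and take $\zeta=1/(4Z)$. Then $|\mathcal L_\zeta-\mathcal L|\le\frac18$, and

$$\Phi(x^*)\ge\mathcal L_\zeta(w^*)-\tfrac18\ge\max_x\mathcal L(z^*,x)-\tfrac14\ge F(c^*)-\tfrac14\ge E_0-\tfrac14 .$$

The Lipschitz constant of $\Phi$ is $\lesssim N$, and $E_0$ is an integer. Thus $E_0=\lceil\Phi(x)\rceil$ once $x$ approximates $x^*$ to accuracy $(Nr)^{-O(1)}$. Section VII A gives the stated cost. ∎

This argument needs $\zeta$ of order $1/N$, because it controls the error summed over the lattice. For Theorem 1 we must control each site separately. We start from the following property of the fixed point.

**Lemma 1.** *If $c$ differs from $c^*$ on at most $m$ bonds, then $F(c^*)-F(c)\lesssim\zeta m$.*

*Proof.* The voltages $z^*$ minimize $H+\sum_\nu\psi_\nu(g_\nu)+\frac\zeta2|z|^2$, where

$$\psi_\nu(g)=\max_{0\le x\le X_\nu}\big(xg-\tfrac\zeta2x^2\big).$$

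Compare $z^*$ with the point that has bond voltages $c$, attains $D_a(c)$ in each layer containing a changed bond, and otherwise equals $z^*$. Only $\lesssim m$ voltages and constraints are affected. Each $\psi_\nu(g)$ is within $\zeta X_\nu^2/2$ of $X_\nu g_+$, and each voltage changes the leak term by at most $\zeta/2$. The total violation of $z^*$ in layer $a$ is at least $D_a(c^*)$. Adding these errors proves the claim. ∎

## V. Rigidity and Long-Range Order

The triangle constraints imply that $1-v$ is a pseudometric. The condition $\gamma_k=0$ then says that $P_k$ is a geodesic, meaning that its length equals the distance between its ends. Overlapping geodesics can force a bond to have length zero. This is the form that rigidity takes in our model.

Fix an integer $R\ge1$. A *stretch* is a subpath of some $P_k$. The *base* of a bond is the endpoint from which it points in a positive direction. A bond is *stiff* if it has length zero in every pseudometric, on the cube of radius $R$ about its base, for which all stretches inside that cube are geodesics. Other bonds are *soft*. Soft bonds that share a plaquette belong to the same *cluster*. The solver uses none of these notions.

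Throughout this section, $r$ exceeds a constant depending on $R$, and $L>2r+2$. Call a set $V$ of bonds *admissible* if each soft cluster lies wholly inside or wholly outside it. Let $c^V$ equal $c$ on $V$ and $1$ elsewhere. Section VII B proves the following.

**Lemma 2.** *For all bond voltages $c$:*

*(i) if $e$ is stiff with base $a$, then $d_e\lesssim\sum_{|b-a|\le r}f_b(c)$;*

*(ii) if $V$ is admissible, then $f_a(c^V)\lesssim\sum_{|b-a|\le2r}f_b(c)$ for every $a$.*

By part (ii), whole clusters can be reset to the planted state at a cost controlled by the excess already present nearby. This leads to our central estimate, which involves no randomness.

**Theorem 5.** *There is an absolute constant $p$ with the following property. Let $\theta=r^{-p}$ and $\zeta=\theta^3$. Suppose the instance has range $r$ and every soft cluster has at most $r$ bonds. Then*

$$c^*_e\ge1-\theta/8\ \text{ on every stiff bond},\qquad c^*_e>-1+\theta/2\ \text{ on every bond}.$$

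*Proof.* We first show that the excess is small at every site. Fix a site $o$, and let

$$I(t)=\sum_{|a-o|\le t}f_a(c^*).$$

For $t\ge3r$, reset to $1$ all bonds with both ends within distance $t$ of $o$, together with all soft clusters containing such a bond. The bonds not reset form an admissible set. The reset bonds lie within distance $t+r$ of $o$, so there are $O(t^3)$ of them.

After the reset, $f_a$ vanishes for $|a-o|\le t-r$ and is unchanged for $|a-o|>t+2r$. In the shell between, it is bounded by Lemma 2(ii). Each reset bond raises $W$ by at most $\theta^2$. Lemma 1 and Eq. (6) therefore give

$$I(t+2r)\lesssim I(t+4r)-I(t-3r)+\theta^2t^3 .$$

We iterate this by the hole-filling method [12]. Put $I_n=I(7rn)$ and $t=7rn+3r$. For some $P\lesssim1$,

$$I_n\le P\big[I_{n+1}-I_n+\theta^2(n+1)^3\big].$$

Equivalently, $I_n\le q[I_{n+1}+\theta^2(n+1)^3]$ with $q=P/(P+1)$. The sequence $I_n$ is bounded because the lattice is finite. Hence

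$$f_o(c^*)=I_0\le\theta^2\sum_{n\ge1}n^3q^n\le6(P+1)^4\theta^2\lesssim\theta^2 . \tag{7}$$

By Lemma 2(i), every stiff bond has $d_e\lesssim\theta^2$. This proves the first claim for large $p$.

Now suppose that $c^*_{e_0}\le-1+\theta/2$. Then $e_0$ belongs to a soft cluster $K$. Let $V$ be the complement of $K$, and consider

$$\tilde c=(1-\theta)c^*+\theta\,(c^*)^V .$$

This multiplies $d_e$ by $1-\theta$ on $K$ and changes nothing else. It affects $F$ in three ways.

- Only $\lesssim1$ of the $f_a$ change. By convexity each rises by at most $\theta f_a((c^*)^V)$, which is $\lesssim\theta^3$ by Lemma 2(ii) and (7).
- The voltage of $e_0$ moves into $[-1+\theta,1-\theta]$, so its wall term falls by at least $\theta^2/2$.
- On other bonds of $K$, only the upper wall term $\theta(\theta-d_e)_+$ can rise. It rises only if $d_e\le2\theta$, and then by at most $\theta^2d_e\le2\theta^3$.

Thus $F(c^*)-F(\tilde c)\ge\theta^2/2-r^{O(1)}\theta^3$. Lemma 1 bounds the same difference by $r^{O(1)}\theta^3$. For large $p$ this is a contradiction. ∎

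To read out a state, integrate (2) until $|w-w^*|\le\theta/16$. *Freeze* each bond with $|c_e|\ge1-\theta/4$ to the sign of its voltage. By Theorem 5, every stiff bond is frozen, and every frozen bond takes its planted value $\sigma_i\sigma_j$. The remaining bonds are filled in by exact search. Sections VII C and VII D prove the two facts needed to bound its cost.

**Lemma 3.** *Under the hypotheses of Theorem 5, the frozen bonds can be completed to a ground state in $O(N)+\sum_K\exp[O(|K|^{3/4})]$ operations, where the sum runs over soft clusters.*

**Lemma 4.** *There is an absolute constant $A$ such that, for $R=1$, $\alpha\ge A\ln l_0/l_0$ and large $L$, a given bond lies in a soft cluster of at least $m$ bonds with probability at most $\exp(-m/C)$. Here $C$ depends only on $l_0$.*

*Proof of Theorem 1.* Take $r=\lceil\ln^2N\rceil$. By Lemma 4 and a union bound, the hypotheses of Theorem 5 hold with high probability. The required accuracy is reached at time $O(r^{3p}\ln N)$, and Sec. VII A integrates the dynamics in $N(\ln N)^{O(1)}$ operations. By Lemma 4, the sum in Lemma 3 has expectation $O(N)$. By Markov's inequality it is at most $N\ln N$ with high probability. ∎

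The dynamics needs much less time than a signal would take to cross the lattice. Since the voltages describe relative orientations, distant regions never have to agree on an overall sign. The frozen bonds carry the long-range order, and one final traversal converts them to spins.

## VI. Conclusions

We have shown that a deterministic system with memory, followed by a local search, solves random three-dimensional frustrated-loop instances in near-linear time when $\alpha\ge A\ln l_0/l_0$. On the same instances, SA and PT need superpolynomial time. For the ground-state energy, a polynomial versus superpolynomial separation holds at every density.

We have not evaluated $A$, and the exponent $B$ is large, so we claim no speedup at laboratory sizes. The densities in Theorem 1 lie on the ferromagnetic side of the ensemble, and the theorem does not address the hardness peak. Whether a ground state can be found in polynomial time at $\alpha=0.3$, $l_0=6$ remains open. By Theorem 5 and Lemma 3, an exponential tail for the soft clusters there, for any fixed $R$, would give a near-linear bound.

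## VII. Supplemental Material

### A. Numerical Integration

The field $G$ has a Lipschitz constant $\Lambda\lesssim1$. Let $\tau=1/(2\Lambda)$, and let $\Pi$ clip each variable to its interval. We use the implicit Euler step $w'=\Pi(w-\tau G(w'))$. The projection inequality and (3) give

$$\langle w-w',w'-w^*\rangle\ge\tau\langle G(w'),w'-w^*\rangle\ge\tau\zeta|w'-w^*|^2 .$$

Hence $|w'-w^*|\le|w-w^*|/(1+\tau\zeta)$.

The equation for $w'$ is a contraction with factor $\frac12$, and each iteration of it costs $\lesssim N$ operations. An error $\epsilon'$ in each step, including rounding, accumulates to at most $\epsilon'(1+1/(\tau\zeta))$. Accuracy $\epsilon$ therefore costs

$$\lesssim N\zeta^{-1}\ln^2\big(N/(\zeta\epsilon)\big)$$

operations, on numbers of $O(\ln(Nr/(\zeta\epsilon)))$ bits.

### B. Stiff Bonds and Soft Clusters

We prove Lemma 2. Take voltages $v$ attaining $D_a(c)$, and set $v'=v/(1+D_a)$ with $v'_{ii}=1$. Then $v'$ obeys all triangle constraints on $Q_a$, and differs from $c$ by at most $D_a$ on each bond. In particular, $\delta=1-v'$ is a pseudometric.

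*Part (i).* Define the *detour* of a path as its length minus the distance between its ends. The pseudometrics on the cube of radius $R$ form a cone with finitely many extreme rays. The total detour of the distinct stretches in that cube is a nonnegative linear function on the cone. By stiffness, it is positive on every ray with $\delta_e>0$.

Only finitely many sets of stretches can occur. So $\delta_e$ is at most $C_R$ times the largest detour, with $C_R$ depending only on $R$. Take $r\ge\max(C_R,2R)$.

Every loop $k$ that meets the small cube then lies in $Q_a$. The detour of a stretch of $P_k$ is at most that of $P_k$, which is at most $\gamma_k(c)+rD_a$. Since $d_e\le\delta_e+D_a$, the claim follows from (6).

*Part (ii).* Put $S=\sum_{|b-a|\le2r}f_b(c)$ and $Q=Q_a$. By part (i), the stiff bonds of $Q$ have total $\delta$-length $\lesssim S$. Divide the soft bonds of $Q$ into clusters using only plaquettes of $Q$. Each such cluster $K$ lies inside or outside $V$.

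We claim that two endpoints of bonds of $K$ that are connected in $Q\setminus K$ are also connected by stiff bonds of $Q$. Here $Q\setminus K$ keeps all sites. The argument is Timár's [13].

Let $\hat K$ be the union of the plaquettes of $Q$ that contain a bond of $K$. It is connected, and its bonds outside $K$ are stiff. Join the two sites by a path $p_1$ in $Q\setminus K$ and a path $p_2$ in $\hat K$. Plaquettes generate all cycles of $Q$, so modulo 2

$$p_1+p_2=Z_1+Z_2,$$

where $Z_1$ is a sum of plaquettes avoiding $K$ and $Z_2$ is a sum of plaquettes meeting $K$. The bond set $p_1+Z_1=p_2+Z_2$ avoids $K$ and lies in $\hat K$. Its only sites of odd degree are the two given ones, so it contains the required path.

In each component of $Q\setminus K$, choose an endpoint of a bond of $K$. Let $\pi(i)$ be the chosen site in the component of $i$, and define

$$v^K_{ij}=v'_{\pi(i)\pi(j)} .$$

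This array obeys the triangle constraints and equals $1$ on bonds outside $K$. On a bond $ij\in K$ it differs from $v'_{ij}$ by at most $\delta_{i\pi(i)}+\delta_{j\pi(j)}$, which is $\lesssim S$ by the claim.

The constraints on a triple define the tetrahedron with vertices $\{\eta:\eta_1\eta_2\eta_3=1\}$. These vertices form a group under entrywise multiplication, so the tetrahedron is closed under that operation. The entrywise product $\prod_{K\subset V}v^K$ therefore obeys all triangle constraints. On every bond of $Q$ it differs from $c^V$ by $\lesssim S$. Using it for the private voltages shows that $D_a(c^V)\lesssim S$.

The same bound holds for the complement $\bar V$. For a loop assigned to $a$, linearity, (5) and (6) give

$$\gamma_k(c^V)=\gamma_k(c)-\gamma_k(c^{\bar V})\le f_a(c)+D_a(c^{\bar V})\lesssim S .$$

Adding the terms of $f_a(c^V)$ completes the proof. ∎

### C. Reading Out the Spins

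We prove Lemma 3. Group the unfrozen bonds into clusters through shared plaquettes. Each lies within a soft cluster. On each one, choose $c_e=\pm1$ to minimize $-\sum J_ec_e$, subject to every plaquette that meets it having product $+1$. The planted values are feasible, so the result has energy at most $E_0$.

In the planted gauge, extend the choice on one cluster by $+1$ elsewhere. Its product is $+1$ on every plaquette, and on three straight winding lines, one per direction, chosen to avoid the cluster. These generate all cycles of the torus, so the assignment has the form $s_is_j$. The same is then true of the product over all clusters. One traversal of the lattice recovers $s$, which is a ground state.

For a cluster of $m$ bonds we use Baker's shifting method [14] with $b=\lceil m^{1/4}\rceil$. In each direction, choose a residue modulo $b$ taken by the base coordinates of at most $m/b$ bonds. Enumerate the values of these at most $3m/b$ bonds.

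Bonds of one plaquette have bases within distance 1. The other bonds thus fall into independent groups of at most $3b^3$, which are enumerated separately. The cost is $m^{O(1)}2^{3m/b+3b^3}=\exp[O(m^{3/4})]$. ∎

### D. Loop and Cluster Statistics

A *U-turn* is a path made of three sides of a plaquette. We use three standard facts about $\mathbb Z^3$ [15].

- The number of $n$-step self-avoiding walks is $\mu^{n+o(n)}$, with $\mu<5$.
- For even $n$, the number of $n$-step polygons up to translation is also $\mu^{n+o(n)}$ (Hammersley).
- For some $\epsilon_0>0$, the walks with fewer than $\epsilon_0n$ U-turns have exponential growth rate strictly below $\mu$ (Kesten's pattern theorem).

A trajectory of $n$ steps of the generating walk has probability proportional to $y^n$. Here $y=1/6$ for the simple walk and $y=1/5$ for the non-backtracking walk. Since $y\mu<1$, loop lengths have an exponential tail, uniformly in $L$. The number of loops through a site is thus binomial with bounded mean. Union bounds show that the range is $\lceil\ln^2N\rceil$ with high probability.

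The total weight of the discarded tails ending at a given site of a polygon lies between $1$ and an absolute constant $\chi$, the sum of $y^n$ over all self-avoiding walks from a point. Given its length $l<L$, a loop is therefore uniform on polygons up to a factor $\chi$. Its expected number of U-turns is then at least $\epsilon_1l$ for an absolute $\epsilon_1>0$. For large $l$ this follows from the facts above. For the finitely many other lengths it follows from the existence of rectangles of width one.

*Proof of Lemma 4.* Fix a plaquette through a bond $e$, with sides $e,f,e',f'$ in order. Suppose the U-turns omitting $f$ and $f'$ both occur as stretches. If they are geodesics, then

$$\delta_f=\delta_e+\delta_{f'}+\delta_{e'},\qquad\delta_{f'}=\delta_e+\delta_f+\delta_{e'} .$$

Adding gives $\delta_e=0$, so $e$ is stiff. Every soft bond therefore lacks one of two specified U-turns.

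On each loop choose a uniform arc of $l_0-1$ consecutive bonds. Say that the loop *supplies* the U-turns in this arc that avoid its marked bond. On a loop of length $l$, each U-turn is supplied with probability

$$\frac{l_0-3}{l}\cdot\frac{l-3}{l}\ge\frac{l_0}{4l}.$$

For large $L$ we have $l<L$ with probability at least $\frac12$, so a loop supplies at least $\epsilon_1l_0/8$ U-turns on average. The $12N$ U-turns of the lattice are equivalent under symmetry. Hence a loop supplies a given one with probability $u\ge\epsilon_1l_0/(96N)$.

Let $s=l_0+2$. Take $n$ bonds whose bases are more than $s$ apart, with one specified U-turn each. A loop supplies at most one of these, so all are missing with probability at most $(1-nu)^M\le\exp(-nuM)$.

Now suppose $e$ lies in a soft cluster of at least $m$ bonds. Choose a maximal subset of the cluster that contains $e$ and has bases more than $s$ apart. It has at least $n=\lceil m/(3(2s+1)^3)\rceil$ elements. It is connected in the graph joining bonds whose bases are within $2s+1$, which has degree at most $\Delta=3(4s+3)^3$.

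That graph has at most $(\mathrm e\Delta)^n$ connected $n$-element sets containing $e$. The probability in question is thus at most

$$\big[2\mathrm e\Delta\exp(-\epsilon_1\alpha l_0/96)\big]^n .$$

Since $\Delta=O(l_0^3)$, this is at most $\exp(-n)$ when $\alpha\ge A\ln l_0/l_0$ with $A$ large. ∎

### E. Simulated Annealing and Parallel Tempering

We prove Theorem 3. The mechanism is the freezing of rare two-level systems, described by Huse and Fisher [16]. Bounds valid for every schedule are known for constructed independent-set instances [17].

#### 1. Traps

Fix a rectangle shape of width one and perimeter at least $l_0$. A *twin pair* on a bond $e$ consists of two copies of one such rectangle with short side $e$. The copies are marked on the two different bonds adjacent to $e$. Together they give $e$ the coupling 2 and cancel on those two bonds.

Take four consecutive sites along the fastest direction of the sweep. They form a *trap* if the only loops touching them are $h$, $1$ and $h$ twin pairs on the three bonds, all extending in a fixed transverse direction. A trap is decoupled from all other spins, and has energy

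$$-2h\,s_1s_2-2\,s_2s_3-2h\,s_3s_4 .$$

Let $h=\lfloor\ln N/(20\ln\ln N)\rfloor$ and $m=4h+2$. Condition on all loops having length at most $r=\lceil\ln^2N\rceil$, which preserves their independence. Each marked rectangle has probability $\Omega(1/N)$, and a loop touches the four sites with probability $\omega=O(1/N)$. By the multinomial formula, a given position is a trap with probability

$$p_1\ge\frac{M!}{(M-m)!}\,\frac{[\Omega(1/N)]^m}{(h!)^4}\,(1-\omega)^{M-m}\ge N^{-1/4}$$

for large $N$.

Choose $\Omega(N/r^3)$ positions more than $r$ apart, none crossing the periodic boundary. No loop touches two of them. The same formula, with $1-2\omega\le(1-\omega)^2$, bounds the probability that two given positions are traps by $p_1^2(1-\omega)^{-2m}=p_1^2(1+o(1))$. By Chebyshev's inequality there are, with high probability, at least $2n$ traps, where $n=\lceil\sqrt N\rceil$.

Every flip in a trap repairs or breaks a strong bond. Repairs are always accepted. A break is accepted with probability $\rho=\exp(-4\beta h)$ at an end spin, and with probability at most $\rho_+=\rho\exp(4\beta)$ at any spin.

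#### 2. Random-site updates

Give a trap weight $1$ if it is in its ground state, weight $\frac12$ if only its middle bond is violated, and weight $\frac34$ otherwise. Let $Y$ be the product of the weights of $n$ fixed traps in one replica. Initially $\mathbb EY=(3/4)^n$, and in any ground state $Y=1$.

A trap of weight $\frac34$ contributes no drift. Its weight changes only when its single violated strong bond is repaired, and the two equally likely repairs lead to weights $1$ and $\frac12$. If $n_0$ traps have weight $1$ and $n_1$ have weight $\frac12$, then given the past

$$\mathbb E\,\Delta Y\le\frac YN\Big(2n_1\rho_+-\frac{n_0\rho}2\Big).$$

If $n-n_0\ge\sqrt n$, then $\Delta Y\le Y\le(3/4)^{\sqrt n}$. Otherwise $n_1<\sqrt n$ and $n_0\ge n/2$. The drift can then be positive only if $\exp(4\beta)>\sqrt n/8$, in which case it is at most $\rho_+\le(8/\sqrt n)^{h-1}$.

In all cases the drift is at most some $\epsilon=\exp[-\Omega(h\ln N)]$. So the sum of $Y$ over replicas, minus $\epsilon$ times the number of steps, is a supermartingale. By optional stopping, the success probability is at most $T[(3/4)^n+\epsilon]$.

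#### 3. Sweeps

The spins of a trap are now updated in the order $1,2,3,4$, and $\rho_+\to0$ uniformly in $\beta\ge\beta_{\min}$. Follow the product $s_2s_4$ over one sweep. It is unchanged if no break is accepted, and it changes if the only accepted break is at spin 4. It therefore changes with probability between $\rho/2$ and $4\rho_+$, independently in different traps.

Among $n$ traps, let $n_1$ have $s_2s_4=-1$. Put $n_0=n-n_1$ and $Y=2^{-n_1}$. Again $\mathbb EY=(3/4)^n$ initially. After a sweep,

$$\mathbb EY'\le Y(1-\rho/4)^{n_0}(1+4\rho_+)^{n_1}.$$

If $n_1\ge\sqrt n$, this is at most $(3/4)^{\sqrt n}$. Otherwise it exceeds $Y$ only if $\exp(4\beta)>\sqrt n/32$, and then $\rho_+\le(32/\sqrt n)^{h-1}$. The drift is again at most $\exp[-\Omega(h\ln N)]$.

Apply optional stopping separately to the first $n$ and the last $n$ traps in sweep order. At any moment of a sweep, the first group is finished or the second is untouched. A visit to a ground state thus forces $Y=1$ for one group at a sweep boundary. This only doubles the bound, and Theorem 3 follows. ∎

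### F. Worst-Case Instances

We prove Proposition 4 by reduction from not-all-equal 3-SAT without negations, which is NP-complete [18].

Represent each clause by a square loop of fixed large size with three well-separated terminal sites. Give it couplings $+1$, except for one $-1$ on each of the three arcs between terminals. For given terminal spins, the least number of violated bonds equals the number of equal pairs of terminals. This is one if the clause is satisfied and three otherwise.

Join the terminals of each variable by a lattice tree that leaves the clause squares perpendicularly. In three dimensions, with $L$ polynomial in the formula size, different trees can be kept at distance 10. Put a twin pair of $1\times2$ rectangles on every tree bond, meeting the clause loops only at that tree's terminals.

Given a satisfying assignment, set all sites of each variable's rectangles to its value and optimize the clause loops. Every loop then has exactly one violated bond, so the couplings have the form (4) with bounded range.

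Any ground state of this instance minimizes every loop. It is therefore constant on each tree and satisfies every clause. Running a polynomial-time solver for its time bound and checking the output would decide satisfiability. ∎
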